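\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf One-sided moment conditions for a nonnegative sequence\\
with negative drift to be uniformly bounded in $L^r$}

\medskip
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent{\bf ABSTRACT:}
Let $\{X_n\}$ be nonnegative, with drift at most $-a$ above some level. Suppose only that the \emph{positive parts} of its increments have conditional $p$th moments at most $V$, where $p>1$. We show that these hypotheses bound $\sup_n\E X_n^r$ if and only if
$$r<\theta:=\min\{p-1,\ a/V^{1/p}\}.$$
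This answers a question of Pemantle and Rosenthal. The largest possible value of $\P(X_n\ge t)$ is asymptotic to a constant times $t^{-\theta}$, and we identify the constant. When the $p$th power is replaced by an arbitrary increasing convex function, we find the exact order of the tail and a necessary and sufficient condition for boundedness in $L^r$.

\section{Introduction}

Consider random variables $X_0,X_1,\ldots$ adapted to a filtration $\{\F_n\}$, and write $\D_n=X_{n+1}-X_n$ and $\E_n=\E(\,\cdot\mid\F_n)$. How large can $X_n$ be at a fixed time, if the sequence is pushed down whenever it is high? The push is expressed by
\begin{equation}
\E_n\D_n\le -a\quad\text{on }\{X_n>J\},\tag{C1}
\end{equation}
where $a>0$. Pemantle and Rosenthal (1999, Theorem 1) combined this with $X_0\le J$ and
\begin{equation}
\E_n|\D_n|^p\le V\tag{C2}
\end{equation}
for some $p>2$. They proved that $\E(X_n^+)^r$ is then uniformly bounded for each $r<p-1$.

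Their conclusion concerns only the upper tail, yet (C2) also restricts the downward steps. One would prefer to assume just
\begin{equation}
\E_n\,\ph(\D_n^+)\le V,\tag{C3}
\end{equation}
with $\ph(x)=x^p$. In the motivating application to adversarial queues (Borodin et al., 2001), this would constrain the arrivals and leave the departures free. Pemantle and Rosenthal gave an example, with $a<V^{1/p}$, in which (C1) and (C3) hold and $\E X_n\to\infty$. They asked whether their theorem survives under (C3) when $X_n\ge0$ and $a$ is sufficiently large.

It does, and it does so exactly when $a\ge(p-1)V^{1/p}$. More generally, for every $a>0$ and $p>1$, the moments that stay bounded are those of order less than $\min\{p-1,a/V^{1/p}\}$. We in fact solve the problem for every increasing convex $\ph$: conditions (C1) and (C3) bound the $r$th moments of a nonnegative sequence if and only if
\begin{equation}\label{eq:crit}
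\ph(a/r)>V\qquad\text{and}\qquad\int_1^\infty\frac{x^r}{\ph(x)}\,dx<\infty .
\end{equation}
The method also sharpens the original two-sided theorem, where it gives an exact integral test and the best asymptotic constant.

Several earlier results are related. Hajek (1982) treated increments with exponential moments. Ganguly et al.\ (2011) extended the Pemantle--Rosenthal theorem to several dimensions. Ganguly and Chatterjee (2022) allowed the centered $p$th moments to grow with the state, a direction we do not pursue. Kulik and Pavlyukevich (2021) proved analogous moment bounds for semimartingales with heavy jumps, including values $p\le2$. These results restrict jumps in both directions. Corollary 3 of Pemantle and Rosenthal permits arbitrary large downward jumps, but does not let them count towards the drift. A truncated drift condition of the same kind is used, for independent increments, by Foss, Konstantopoulos and Zachary (2007). In our problem the large downward jumps may supply all of the drift, and this is the source of the exponent $a/V^{1/p}$.

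Our lower bounds use two devices from Section 3 of Pemantle and Rosenthal: timing the upward jumps for a fixed horizon, and a chain that rises steadily until it collapses to zero. For chains of the latter kind see also Goncalves and Huillet (2021). The integrated tails that appear below are familiar from Veraverbeke's (1977) theorem on the maximum of a random walk. Our upper bounds belong to the Lyapunov function method (Meyn and Tweedie, 1993). We use a function of both the position and the remaining time, and control the errors by induction on the horizon.

Section 2 states the results, and Section 3 contains the examples that show them to be sharp. Section 4 reduces the upper bounds to an inequality for a single step, which is proved in Section 5. Section 6 determines the asymptotic constants.

\section{Main results}

Throughout, $a,V>0$, $J\ge0$, and $\ph:[0,\infty)\to[0,\infty)$ is convex and strictly increasing, with $\ph(0)=0$. Put
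$$m=\ph^{-1}(V),\qquad \gamma=a/m .$$
By Jensen's inequality, (C3) implies $\E_n\D_n^+\le m$. Let $\cP$ be the class of all nonnegative adapted sequences, on any filtered probability space, that have $X_0\le J$ and satisfy (C1) and (C3) for all $n$. The worst-case tail is
$$S(t)=\sup\{\P(X_n\ge t): X\in\cP,\ n\ge0\}.$$
The letters $c,C$ denote positive finite constants. They may depend on the fixed parameters, but never on $t$, on the time, or on the sequence.

\begin{thm}\label{th:power}
Let $\ph(x)=x^p$ with $p>1$, and let $\theta=\min\{p-1,\ a/V^{1/p}\}$. Then
$$c\,t^{-\theta}\le S(t)\le C\,t^{-\theta}\qquad(t\ge1).$$
If $0<r<\theta$, then $\E X_n^r\le C$ for all $X\in\cP$ and all $n$. If $r\ge\theta$, then some $X\in\cP$ has $\sup_n\E X_n^r=\infty$.
\end{thm}

For general $\ph$, define
$$g(y)=\min\Big\{1,\frac V{\ph(y)}\Big\},\qquad
q(s)=\sup_{0<y\le s}g(y)\Big(\frac ys\Big)^{1+\gamma},\qquad
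Q(t)=\int_t^\infty q(s)\,ds .$$

\begin{thm}\label{th:general}
{\rm(i)} If $\int_1^\infty dx/\ph(x)=\infty$, then $S(t)=1$ for all $t$. Otherwise $Q$ is finite, and
$$c\,Q(t)\le S(t)\le C\,Q(t)\qquad(t\ge1).$$
{\rm(ii)} Let $r>0$. If \eqref{eq:crit} holds, then $\E X_n^r\le C$ for all $X\in\cP$ and all $n$. If \eqref{eq:crit} fails, then some time-inhomogeneous Markov chain in $\cP$ has $\sup_n\E X_n^r=\infty$.
\end{thm}

For powers, the two constants in Theorem~\ref{th:power} can be matched asymptotically.

\begin{thm}\label{th:const}
In the setting of Theorem~\ref{th:power}, the limit $K=\lim_{t\to\infty}t^\theta S(t)$ exists.

{\rm(i)} If $\gamma>p-1$, then with $\beta=1+\gamma-p$,
$$K=\frac{V}{a(1+\beta)}\left[\gamma+\frac{1+\gamma}{p-1}\Big(\frac\beta\gamma\Big)^{\beta}\right].$$

{\rm(ii)} If $\gamma\le p-1$, then $\Lambda=\lim_{n\to\infty}n^{-1}\sup_{X\in\cP}\E X_n^{1+\gamma}$ exists in $(0,\infty)$, and
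$$K=\frac{(1+\gamma)\Lambda}{a\gamma}+\frac Vm\,\one_{\gamma=p-1}.$$
\end{thm}

\noindent{\bf Remark.} In case (i) the constant does not involve $J$. In case (ii) the behavior of the sequence at bounded heights matters, and we have no closed formula for $\Lambda$.

\medskip
The first condition in \eqref{eq:crit} is not needed, and neither is nonnegativity, if the drift survives truncation of the downward steps. This covers the original two-sided hypothesis.

\begin{thm}\label{th:two}
Let $\{X_n\}$ be real-valued with $X_0\le J$. Assume {\rm(C3)} and, for some constant $b$,
\begin{equation}
\E_n\max\{\D_n,-b\}\le-a\quad\text{on }\{X_n>J\}.\tag{C1$'$}
\end{equation}

{\rm(i)} If $r>0$ and $\int_1^\infty x^r/\ph(x)\,dx<\infty$, then $\E(X_n^+)^r\le C$.

{\rm(ii)} If $\ph(x)=x^p$ with $p>1$, then as $t\to\infty$, uniformly in $n$ and in the sequence,
$$\P(X_n\ge t)\le(1+o(1))\,\frac{V}{a(p-1)}\,t^{1-p}.$$

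Both statements also hold for the class of sequences with $X_0\le J$ that satisfy {\rm(C1)} and $\E_n\ph(|\D_n|)\le V$. If $\ph(a)\le V$, then for that class the integral condition in {\rm(i)} is necessary and the constant in {\rm(ii)} is best possible.
\end{thm}

(If $\ph(a)>V$, no sequence in that class ever exceeds $J$.)

Here is an informal explanation of $\gamma$. At a large height $x$, the upward steps raise $x^{1+r}$ by at most about $(1+r)mx^r$ on average. The downward steps must then have mean size at least $a+m$. They lower $x^{1+r}$ least when they go all the way to zero, and in that case the loss is $(a+m)x^r$. The balance $(rm-a)x^r$ is negative when $r<\gamma$. Such a computation controls only time averages, and most of our work goes into obtaining a bound at each fixed time.

We close the section with the properties of $q$ that will be needed. They hold for any value of $\gamma>0$.

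\begin{lem}\label{lem:q}
{\rm(a)} The function $q$ is nonincreasing, $s^{1+\gamma}q(s)$ is nondecreasing, and $q\ge g$.

{\rm(b)} For $r\ge0$, the integral $\int_1^\infty s^rq(s)\,ds$ is finite if and only if $r<\gamma$ and $\int_1^\infty x^r/\ph(x)\,dx<\infty$.

{\rm(c)} The function $t^\gamma Q(t)$ is nondecreasing, and $tq(t)\le\gamma Q(t)$.

{\rm(d)} If $\ph(x)=x^p$, then $q(s)=(m/s)^{\min\{p,1+\gamma\}}$ for $s\ge m$.
\end{lem}

\noindent{\sc Proof:} We have $q(s)=\sup_{0<z\le1}g(sz)z^{1+\gamma}$, and $g$ is nonincreasing. This and the definition give (a). Necessity in (b) follows from $q\ge g$ and from $q(s)\ge q(1)s^{-1-\gamma}$ for $s\ge1$. For sufficiency, integrate the bound $q(s)\le(1+\gamma)s^{-1-\gamma}\int_0^sy^\gamma g(y)\,dy$ to get
$$\int_1^\infty s^rq(s)\,ds\le\frac{1+\gamma}{\gamma-r}\int_0^\infty y^\gamma(y\vee1)^{r-\gamma}g(y)\,dy .$$
Part (c) follows from (a) and $t^\gamma Q(t)=\int_1^\infty t^{1+\gamma}q(tz)\,dz$. In (d) the supremum is attained at $y=s$ if $p\le1+\gamma$, and at $y=m$ otherwise. \qed

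The inequality $r<\gamma$ is the same as $\ph(a/r)>V$. By part (d), Theorem~\ref{th:power} is a special case of Theorem~\ref{th:general}.

\section{Some extremal examples}

The examples are built from waiting at $0$ and from four moves, each of which is consistent with (C1) and (C3).
\begin{itemize}
\item A \emph{launch} goes from $0$ to $y$ with probability at most $g(y)$, and otherwise stays at $0$.
\item A \emph{descent} goes from $x\ge a$ to $x-a$.
\item A \emph{climb} goes from $x\ge a$ to $x+m$ with probability $(x-a)/(x+m)$, and otherwise \emph{crashes} to $0$. Its drift is exactly $-a$.
\item A \emph{reset} goes to $0$ from any $x$ with $x\ge a$ or $x\le J$.
\end{itemize}
The probability of surviving $\ell$ successive climbs from $x\ge2a$ is
\begin{equation}\label{eq:pi}
\pi(x,\ell)=\Big(\frac{x}{x+m\ell}\Big)^{1+\gamma}e^{O(1/x)},
\end{equation}
uniformly in $\ell$. To see this, note that $\log\frac{y-a}{y+m}=(1+\gamma)\log\frac y{y+m}+O(y^{-2})$ for $y\ge2a$, and sum over $y=x,x+m,\ldots,x+m(\ell-1)$.

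In the first two examples $X_0=0$ and a horizon $N$ is fixed.

\medskip\noindent{\bf 1. Launch and descend.}
If $X_{N-k}=0$, where $1\le k\le N$, launch to $y_k=a(\lceil t/a\rceil+k)$ with probability $g(y_k)$. From any positive state, descend. Any launch that succeeds forces $X_N\ge t$, so
\begin{equation}\label{eq:ex1}
\lim_{N\to\infty}\P(X_N\ge t)=1-\prod_{k\ge1}(1-g(y_k))\ge1-\exp\Big(-\frac1a\int_{t+2a}^\infty g(y)\,dy\Big).
\end{equation}
If $\int_0^\infty g=\infty$, it follows that $S\equiv1$ and that no moment is uniformly bounded. If $\ph(x)=x^p$ with $p>1$, the right side is asymptotic to $Vt^{1-p}/(a(p-1))$.

If $\int_0^\infty g<\infty$, we may instead take $y_k=2ak$, and launch only when $g(y_k)<1$. The probability that no launch succeeds is then bounded below. Hence $\E X_N^r\ge c\sum_{k_0\le k\le N}k^rg(2ak)$ for some $k_0$, and this is unbounded when $\int_1^\infty x^r/\ph(x)\,dx=\infty$.

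When $\ph(a)\le V$, these chains satisfy $\E_n\ph(|\D_n|)\le V$. They therefore prove the sharpness assertions in Theorem~\ref{th:two}.

\medskip\noindent{\bf 2. Launch and climb.}
Assume $\int_0^\infty g<\infty$, and let $k_0=\lceil2a/m\rceil$. For $k\ge k_0$ choose $y_k\in[2a,mk]$ with
$$g(y_k)\Big(\frac{y_k}{mk}\Big)^{1+\gamma}\ge g(2a)\,q(mk).$$
This is possible because $g(y)y^{1+\gamma}\le(2a)^{1+\gamma}$ for $y\le2a$. If $X_{N-k}=0$, where $k_0\le k\le N$, launch to $y_k$ with probability $\eta g(y_k)$. From a positive state, climb. At time $N$, reset.

Let $n\le N$. By \eqref{eq:pi} and Lemma~\ref{lem:q}(a), the probability that the chain leaves $0$ at step $n-i$ and has not crashed by time $n$ is at most $C\eta\,q(2a+m(i-1))$. These bounds are summable over $i\ge1$. We can thus fix $\eta\in(0,1)$, independent of $N$, so that $\P(X_n=0)\ge1/2$ for all $n$.

The event that the chain leaves $0$ at step $N-k$ and survives until time $N$ now has probability at least
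$$\tfrac12\eta\, g(y_k)\,\pi(y_k,k-1)\ge c\,q(mk),$$
and on it $X_N\ge m(k-1)$. These events are disjoint. Summing over $k\ge1+t/m$ and letting $N\to\infty$ gives $S(t)\ge cQ(t+2m)$ for large $t$. By Lemma~\ref{lem:q}(c) and the monotonicity of $S$, we get $S(t)\ge cQ(t)$ for all $t\ge1$. Moreover,
$$\E X_N^r\ge c\sum_{k_0\le k\le N}(k-1)^rq(mk),$$
which by Lemma~\ref{lem:q}(b) is unbounded when \eqref{eq:crit} fails.

Each chain in Examples 1 and 2 is back at $0$ by a deterministic time. Running such chains in succession, with increasing horizons, gives a single Markov chain whose $r$th moments are unbounded. All the lower bounds in Theorem~\ref{th:general} are now proved.

\medskip\noindent{\bf 3. Nonnegativity cannot be dropped.}
Let $X_0=0$, and let the increments be independent, equal to $m$ with probability $1-\delta$ and to $m-(a+m)/\delta$ with probability $\delta$. Then (C1) and (C3) hold, and $\P(X_n=mn)=(1-\delta)^n$. Letting $\delta\to0$ shows that no uniform tail bound is possible, however large $a$ is.

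\section{Reduction to a one-step inequality}

Fix $\ep\in(0,1/2)$ and a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,1-\ep]$ and $1$ on $[1,\infty)$. Constants may now depend on $\chi$. Let $t\ge t_0:=\max\{1,a,4J\}$, and put
$$T_k=t+ak .$$
We use a test function $u(x,k)$, in which $k$ is the number of steps remaining. Two cases are treated together.

\medskip\noindent\emph{Case A.} Here $X\in\cP$ and $\gamma=a/m$. For $x\ge0$ let $u=\min\{1,v\}$, where
$$v(x,k)=\chi\Big(\frac{x+mk}{t}\Big)\,w\Big(\frac x{T_k}\Big),\qquad
w(z)=\Big(\frac{(1+\gamma)z}{1+\gamma z}\Big)^{1+\gamma}.$$
As we shall see in Section 6, $u$ approximates the probability of finishing above $t$ by first climbing and then descending.

\medskip\noindent\emph{Case B.} Here $X_0\le J$, and $X$ satisfies (C1$'$) and (C3). The number $\gamma>0$ is arbitrary, and $q,Q$ are defined using this $\gamma$. Let $u(x,k)=\chi(x/T_k)$.

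\medskip
In both cases $u$ takes values in $[0,1]$, is nondecreasing in $x$, and satisfies
\begin{equation}\label{eq:u}
u(x,k)=1\ \text{ for }x\ge T_k,\qquad u(x,k)\le C(x^+/T_k)^{1+\gamma}.
\end{equation}
Errors will be measured by
$$\rho(x)=\frac1{x^2}\int_0^xyg(y)\,dy=\int_0^1zg(xz)\,dz,\qquad H(x)=\int_0^xy^\gamma\rho(y)\,dy .$$
The second formula for $\rho$ shows that it is nonincreasing and that $\int_0^\infty\rho=\int_0^\infty g$.

\begin{thm}\label{th:step}
In Cases A and B, for all $n,k\ge0$ and $t\ge t_0$,
$$\E_n\,u(X_{n+1},k)\le u(X_n,k+1)+C\,q(T_k)+C\,T_k^{-1-\gamma}H(X_n^+\wedge T_k).$$
\end{thm}

This is proved in Section 5. We first use it to obtain the upper bounds.

\medskip\noindent{\sc Proof of Theorem~\ref{th:general} and Theorem~\ref{th:two}(i):}
Assume $\int_0^\infty g<\infty$, and put $S_N(x)=\max_{n\le N}\P(X_n\ge x)$. By \eqref{eq:u}, we have $\P(X_N\ge t)\le\E u(X_N,0)$ and $\E u(X_0,N)\le Ct^{-1-\gamma}$. Apply Theorem~\ref{th:step} with $n=N-k-1$, take expectations, and add:
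$$\P(X_N\ge t)\le Ct^{-1-\gamma}+C\sum_{k\ge0}\Big[q(T_k)+T_k^{-1-\gamma}\int_0^{T_k}x^\gamma\rho(x)S_{N-1}(x)\,dx\Big].$$
Lemma~\ref{lem:q} gives $t^{-\gamma}\le CQ(t)$ and $\sum_kq(T_k)\le q(t)+Q(t)/a\le CQ(t)$. Also $\sum_{k:T_k\ge x}T_k^{-1-\gamma}\le C(x\vee t)^{-\gamma}$. Therefore, for $N\ge1$,
\begin{equation}\label{eq:rec}
\P(X_N\ge t)\le C_1Q(t)+C_1\int_0^\infty\min\{1,(x/t)^\gamma\}\,\rho(x)\,S_{N-1}(x)\,dx .
\end{equation}

Choose $x_0\ge t_0$ with $C_1\int_{x_0}^\infty\rho\le1/2$. The range $x\le x_0$ contributes at most $Ct^{-\gamma}$ to \eqref{eq:rec}. Together with the first term, it thus contributes at most $C_2Q(t)$. We claim that
$$S_N(t)\le2C_2Q(t)\qquad\text{for all }N\text{ and all }t\ge x_0 .$$
This holds for $N=0$, since $x_0>J$. Suppose it holds for $N-1$. Since $Q$ is nonincreasing and $x^\gamma Q(x)$ is nondecreasing,
$$\min\{1,(x/t)^\gamma\}\,Q(x)\le Q(t).$$
So the range $x>x_0$ contributes at most $C_2Q(t)$ to \eqref{eq:rec}, and the claim follows.

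Enlarging the constant, we obtain $\P(X_n\ge t)\le CQ(t)$ for all $t\ge1$. Consequently
$$\E(X_n^+)^r\le1+C\int_1^\infty rt^{r-1}Q(t)\,dt\le1+C\int_1^\infty s^rq(s)\,ds .$$
In Case A, Lemma~\ref{lem:q}(b) and Section 3 complete the proof of Theorem~\ref{th:general}. In Case B, taking $\gamma>r$ gives Theorem~\ref{th:two}(i).

Finally, suppose that (C1) holds and $\E_n\ph(|\D_n|)\le V$. By convexity, $y\le b\ph(y)/\ph(b)$ for $y\ge b>0$. Hence
$$\E_n\max\{\D_n,-b\}\le-a+Vb/\ph(b)\quad\text{on }\{X_n>J\}.$$
Since $b/\ph(b)\le2\int_{b/2}^bdx/\ph(x)\to0$, condition (C1$'$) holds for large $b$ with any $a'<a$ in place of $a$. The two-sided class therefore inherits part (i). On letting $a'\uparrow a$ it also inherits part (ii), which is proved in Section 6. \qed

\section{The proof of Theorem~\ref{th:step}}

Write $x=X_n$, $\D=\D_n$ and $T=T_k$. Since $1/g\le1+\ph/V$, condition (C3) gives $\E_nf(\D^+)\le2\sup_{y>0}f(y)g(y)$ for every $f\ge0$ with $f(0)=0$. In particular, for $\F_n$-measurable $y>0$,
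\begin{equation}\label{eq:mom}
\E_n(\D^+\wedge y)^2\le4y^2\rho(y),\qquad \E_n(\D^+\wedge T)^{1+\gamma}\le2T^{1+\gamma}q(T).
\end{equation}
Because $\rho$ is nonincreasing and $T\ge1$, we also have
\begin{equation}\label{eq:rho}
y^{1+\gamma}\rho(y)\le(1+\gamma)H(y),\qquad T^{-2}\le C\rho(T)\le C'\,T^{-1-\gamma}H(T/4).
\end{equation}

The next lemma explains the choice of $v$. In it, $k\ge0$ is a real variable.

\begin{lem}\label{lem:v}
In Case A:

{\rm(a)} $\partial_kv=m\,\partial_xv-(a+m)v/x$ for $x>0$;

{\rm(b)} $v(x,k)/x$ is nondecreasing in $x$ on $(0,T_k]$;

{\rm(c)} for $0<x\le2T_k$, we have $|\partial_x^2v|\le Cx^{\gamma-1}T_k^{-1-\gamma}$ and $|\partial_k^2v|\le Cx^{1+\gamma}T_k^{-3-\gamma}$.
\end{lem}

\noindent{\sc Proof:} Direct differentiation gives $zw'(z)/w(z)=(1+\gamma)/(1+\gamma z)$. The operator $m\partial_x-\partial_k$ annihilates the factor $\chi$. With $z=x/T_k$,
$$(m\partial_x-\partial_k)\,w(z)=\frac{m+az}{x}\,zw'(z)=\frac{m(1+\gamma)}{x}\,w(z)=\frac{a+m}x\,w(z).$$
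This proves (a). Part (b) holds because $zw'/w\ge1$ for $z\le1$ and $\chi$ is nondecreasing.

The derivatives of the factor $\chi$ vanish unless $mk\le t$, and in that case $T_k\le(1+\gamma)t$. So on $0<x\le2T_k$, the function $v$ is $(x/T_k)^{1+\gamma}$ times a function whose partial derivatives of order $j\le2$ are $O(T_k^{-j})$. This gives (c). \qed

\noindent{\sc Proof of Theorem~\ref{th:step}:} If $x\ge T+a$, then $u(x,k+1)=1$ and there is nothing to prove. Assume $x<T+a$.

\medskip\noindent\emph{Case A, $x\le J$.} By \eqref{eq:u},
$$u(x+\D,k)\le CT^{-1-\gamma}\big(J^{1+\gamma}+(\D^+\wedge T)^{1+\gamma}\big).$$
By \eqref{eq:mom} and Lemma~\ref{lem:q}(a), the conditional mean of this is at most $Cq(T)$.

\medskip\noindent\emph{Case A, $J<x\le T$.} Let $s=v(x,k)/x$ and $d=\partial_xv(x,k)$. Lemma~\ref{lem:v}(b) gives $d\ge s\ge0$. We claim that
\begin{equation}\label{eq:point}
u(x+\D,k)\le v(x,k)+s\D+(d-s)\D^+
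+\frac{C}{T^{1+\gamma}}\Big[x^{\gamma-1}(\D^+\wedge x)^2+(\D^+\wedge T)^{1+\gamma}\Big].
\end{equation}
Since $X_{n+1}\ge0$, there are three ranges to check. For $-x\le\D\le0$, Lemma~\ref{lem:v}(b) gives $v(x+\D,k)\le s(x+\D)=v(x,k)+s\D$. For $0<\D\le x$, use Taylor's theorem and Lemma~\ref{lem:v}(c). For $\D>x$, the last term alone bounds $u(x+\D,k)$, by \eqref{eq:u}, and the other terms are nonnegative.

Now $\E_n\D\le-a$ and $\E_n\D^+\le m$. By Lemma~\ref{lem:v}(a) and (c), the first three terms on the right of \eqref{eq:point} have conditional mean at most
$$v(x,k)+md-(a+m)s=v(x,k)+\partial_kv(x,k)\le v(x,k+1)+Cx^{1+\gamma}T^{-3-\gamma}.$$
Here $v(x,k+1)=u(x,k+1)$, and $T^{-2}\le C\rho(x)$. Using \eqref{eq:mom} for the remaining terms, we get
$$\E_nu(x+\D,k)\le u(x,k+1)+CT^{-1-\gamma}x^{1+\gamma}\rho(x)+Cq(T).$$
The required bound follows from \eqref{eq:rho}.

\medskip\noindent\emph{Case A, $T<x<T+a$.} Put $z=x/(T+a)$, which lies in $(1/2,1)$. Lemma~\ref{lem:v}(b) and $v(T,k)=1$ give $u(y,k)\le y/T$ for all $y\ge0$. Hence, by (C1),
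$$\E_nu(x+\D,k)\le(x-a)/T\le z .$$
On the other hand, $w(1)=w'(1)=1$, so
$$u(x,k+1)=w(z)\ge z-C(1-z)^2\ge z-CT^{-2}.$$
Again \eqref{eq:rho} gives the result.

\medskip\noindent\emph{Case B.} If $x\le T/4$, then
$$\E_nu(x+\D,k)\le\P(\D\ge T/4\mid\F_n)\le g(T/4)\le4^{1+\gamma}q(T).$$
If $T/4<x<T+a$, then $x>J$. Put $z=x/(T+a)$ and $h=(\max\{\D,-b\}+az)/T$. Then $(x+\D)/T\le z+h$, and (C1$'$) gives $\E_nh\le0$. Since $\chi$ is nondecreasing and bounded, with bounded second derivative,
$$\chi(z+h)\le\chi(z)+\chi'(z)h+C(h^-)^2+C(h^+\wedge1)^2 .$$
We have $h^-\le b/T$ and $h^+\le(\D^++a)/T$. So \eqref{eq:mom} yields
$$\E_nu(x+\D,k)\le u(x,k+1)+CT^{-2}+C\rho(T),$$
and \eqref{eq:rho} finishes the proof. \qed

\section{The asymptotic constants}

From now on $\ph(x)=x^p$ with $p>1$. In Case B we take $\gamma=\theta=p-1$. The limits below are taken first as $t\to\infty$, then in the auxiliary parameters $R$ and $L$, and last as $\ep\to0$.

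Fix a horizon $N$ and write $Z_k=u(X_{N-k},k)$. Then $\P(X_N\ge t)\le\E Z_0$ and $\E Z_N\le Ct^{-1-\gamma}$, so it suffices to bound $\E Z_0-\E Z_N$.

Choose $\lambda$ with $1<\lambda<\min\{2,1+\theta\}$. Then $g(y)\le Cy^{-\lambda}$, and so $\rho(y)\le Cy^{-\lambda}$. Since $\theta\le\gamma$,
$$T^{-1-\gamma}H(x\wedge T)\le T^{-1-\theta}\int_0^xy^\theta\rho(y)\,dy\le CT^{-1-\theta}x^{1+\theta-\lambda}\qquad(x\ge0).$$
With $W_n=1+(X_n^+)^{1+\theta-\lambda}$, Theorem~\ref{th:step} therefore gives
\begin{equation}\label{eq:W}
\E_nu(X_{n+1},k)\le u(X_n,k+1)+CT_k^{-1-\theta}W_n .
\end{equation}
As $1+\theta-\lambda<\theta$, the moment bounds of Section 4 show that the $W_n$ are uniformly integrable, over all $n$ and all sequences in the class. This allows two refinements of \eqref{eq:W}.

\begin{lem}\label{lem:jump}
Let $M(k)=\sup_{y>0}u(y,k)/y^p$. There are numbers $\delta_R$, independent of $t,k,N$ and the sequence and tending to $0$ as $R\to\infty$, such that for $k<N$,
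$$\E Z_k-\E Z_{k+1}\le u(R/\ep,k)+(1-\ep)^{-p}\,VM(k)+\delta_RT_k^{-1-\theta}.$$
\end{lem}

\noindent{\sc Proof:} Let $n=N-k-1$. On $\{X_n\le R\}$, either $X_{n+1}\le R/\ep$ or $X_{n+1}\le\D_n^+/(1-\ep)$. On that event, therefore, $Z_k\le u(R/\ep,k)+(1-\ep)^{-p}M(k)(\D_n^+)^p$. On $\{X_n>R\}$ use \eqref{eq:W}, and take $\delta_R=C\sup\E(W_n;X_n>R)$. \qed

When $\gamma\le p-1$, let $A_L=\sup_{Y\in\cP}\E Y_L^{1+\gamma}$. This is finite because $\|Y_L\|_p\le J+mL$. It is nondecreasing in $L$, because a sequence may begin by waiting at $Y_0$.

\begin{lem}\label{lem:block}
In Case A with $\gamma\le p-1$, there are numbers $\delta'_L$, independent of $t,k,N$ and the sequence and tending to $0$ as $L\to\infty$, such that for $k+L\le N$,
$$\E Z_k-\E Z_{k+L}\le\big[(1+\gamma)^{1+\gamma}A_L+\delta'_LL\big]\,T_k^{-1-\gamma}.$$
\end{lem}

\noindent{\sc Proof:} Let $n=N-k-L$ and $\sigma=\inf\{i\ge n:X_i\le J\}$. Conditioned on $\{\sigma=i\}$, the sequence $\{X_{i+j}\}_{j\ge0}$ belongs to $\cP$. Since $u(y,k)\le((1+\gamma)y/T_k)^{1+\gamma}$, it follows that
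$$\E(Z_k;\sigma\le n+L)\le(1+\gamma)^{1+\gamma}A_LT_k^{-1-\gamma}.$$
Summing \eqref{eq:W} up to the stopping time $\sigma\wedge(n+L)$ gives
$$\E(Z_k;\sigma>n+L)\le\E Z_{k+L}+CT_k^{-1-\gamma}\sum_{j=0}^{L-1}\E(W_{n+j};\sigma>n+j).$$
By (C1) and optional stopping, $\P(\sigma>n+j)\le\E\min\{1,X_n/(aj)\}$. By Theorem~\ref{th:power}, this tends to $0$ uniformly as $j\to\infty$. Uniform integrability now makes the last sum $o(L)$, uniformly. \qed

\noindent{\sc Proof of Theorem~\ref{th:two}(ii):} In Case B we have $u(R/\ep,k)=0$ for large $t$, and $M(k)\le((1-\ep)T_k)^{-p}$. Also $\sum_{k\ge0}T_k^{-p}\sim t^{1-p}/(a(p-1))$. Sum Lemma~\ref{lem:jump} over $k$, and let $t\to\infty$, $R\to\infty$, $\ep\to0$. \qed

For Theorem~\ref{th:const} we need a strategy that matches the test function of Case A. Define
$$U_t(y,k)=\one_{y+mk\ge t}\,\min\Big\{1,w\Big(\frac y{t+ak}\Big)\Big\}.$$
When $y+mk\ge t$ we have $\gamma y+T_k\ge(1+\gamma)t$. Together with the definition of $u$, this gives
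\begin{equation}\label{eq:U}
u\le U_{(1-\ep)t},\qquad U_t(y,k)\le(y/t)^{1+\gamma}.
\end{equation}

Suppose the sequence is at $y\ge2a$ with $k$ steps remaining, where $y+mk\ge t$. Let $\ell$ be the least nonnegative integer with $y+m\ell-a(k-\ell)\ge t$; then $\ell\le k$. A \emph{run} consists of $\ell$ climbs followed by $k-\ell$ descents, and ends early if there is a crash. A run that does not crash finishes at or above $t$, and is then reset.

If $y\ge T_k$, then $\ell=0$. If $y<T_k$, then $y+m\ell=(\gamma y+T_k)/(1+\gamma)+O(1)$. So \eqref{eq:pi} gives
\begin{equation}\label{eq:run}
\P(\text{the run does not crash})=U_t(y,k)\,e^{O(1/y)}.
\end{equation}
Also, for $1\le i\le k$,
\begin{equation}\label{eq:age}
\P(\text{the run survives $i$ steps})\le\min\{1,C(y/i)^{1+\gamma}\}.
\end{equation}
This follows from \eqref{eq:pi} if $i\le\ell$, and from \eqref{eq:run} and $T_k\ge ai$ if $i>\ell$.

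\medskip\noindent{\sc Proof of Theorem~\ref{th:const}(i):}
We first maximize $U_t(y,k)/y^p$ over $y>0$. This ratio decreases for $y\ge T_k$. The logarithmic derivative of $y^{-p}w(y/T_k)$ is
$$\frac1y\Big(\frac{1+\gamma}{1+\gamma y/T_k}-p\Big),$$
which changes from positive to negative at $y=\beta T_k/(p\gamma)<T_k$. The maximizer is therefore
$$y_k=\max\{t-mk,\ \beta T_k/(p\gamma)\},$$
and the second entry is the larger exactly when $T_k>pt$. The maximum value is $t^{-p}\mu(T_k/t)$, where
$$\mu(z)=\begin{cases}\big(1-(z-1)/\gamma\big)^\beta,&1\le z\le p,\\[2pt]
(\beta/\gamma)^\beta\,(p/z)^p,&z\ge p.\end{cases}$$
The function $\mu$ is decreasing, and
$$\int_1^\infty\mu(z)\,dz=\frac{\gamma-\beta(\beta/\gamma)^\beta}{1+\beta}+\frac{p}{p-1}\Big(\frac\beta\gamma\Big)^\beta=\frac{aK}V,$$
where $K$ is the value stated in the theorem. Thus
\begin{equation}\label{eq:sum}
V\sum_{k\ge0}\,\sup_{y>0}\frac{U_t(y,k)}{y^p}\sim Kt^{1-p}.
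\end{equation}

For the upper bound, sum Lemma~\ref{lem:jump} over $k$. By \eqref{eq:u}, $\sum_ku(R/\ep,k)=O(t^{-\gamma})=o(t^{1-p})$. By \eqref{eq:U} and \eqref{eq:sum},
$$\limsup_{t\to\infty}t^{p-1}S(t)\le(1-\ep)^{1-2p}K+C\delta_R .$$
Now let $R\to\infty$ and $\ep\to0$.

For the lower bound, let $t$ be large and start at $0$. If $k+1$ steps remain and no launch has yet succeeded, launch to $y_k$ with probability $V/y_k^p$, and on success make a run. Since $y_k\ge cT_k$, the launch probabilities add up to $O(t^{1-p})$. Letting $N\to\infty$ and using \eqref{eq:run} and \eqref{eq:sum}, we obtain $S(t)\ge(1-o(1))Kt^{1-p}$. \qed

\noindent{\sc Proof of Theorem~\ref{th:const}(ii):}
Let $D=(V/m)\one_{\gamma=p-1}$. We shall prove that
\begin{align}
\limsup_{t\to\infty}t^\gamma S(t)&\le D+\frac{1+\gamma}{a\gamma}\,\liminf_{L\to\infty}\frac{A_L}L,\label{eq:up}\\
\liminf_{t\to\infty}t^\gamma S(t)&\ge D+\frac{1+\gamma}{a\gamma}\,\limsup_{L\to\infty}\frac{A_L}L.\label{eq:low}
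\end{align}
These show that both limits exist and are related as stated. Theorem~\ref{th:power} then gives $\Lambda<\infty$. Example 2, with $r=1+\gamma$, gives $\Lambda>0$.

\medskip\noindent\emph{Upper bound.} Let $k_1=\lfloor(1-2\ep)t/m\rfloor$. For $k<k_1$ we use Lemma~\ref{lem:jump}. In this range $u(y,k)=0$ for $y\le\ep t$, so $u(R/\ep,k)=0$ for large $t$. If $\gamma<p-1$, then
$$V\sum_{k<k_1}M(k)\le Vk_1(\ep t)^{-p}=o(t^{-\gamma}).$$
If $\gamma=p-1$, then by \eqref{eq:U} the same sum is at most $(V/m)(1-\ep)^{-p}t^{-\gamma}$. Hence the steps with $k<k_1$ contribute at most $[(1-\ep)^{-2p}D+C\delta_R+o(1)]\,t^{-\gamma}$ to $\E Z_0-\E Z_N$.

For the remaining steps, if there are any, apply Lemma~\ref{lem:block} with $k=k_1,k_1+L,\ldots$. Fewer than $L$ steps are left over, and by \eqref{eq:W} they contribute $O(Lt^{-1-\gamma})$. Finally,
$$\sum_{j\ge0}T_{k_1+jL}^{-1-\gamma}\sim\frac{(1+\gamma-2\ep\gamma)^{-\gamma}}{a\gamma L}\,t^{-\gamma}.$$
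Let $t\to\infty$, then $R\to\infty$, then $L\to\infty$ along a sequence realizing $\liminf A_L/L$, and then $\ep\to0$. This gives \eqref{eq:up}.

\medskip\noindent\emph{Lower bound.} Let $L$ be large, put $R=L^{1/(2+2\gamma)}\ge2a$, and choose $Y\in\cP$ with $\E Y_L^{1+\gamma}\ge A_L-1$. Let $h=\lceil J/m\rceil+1$, and divide time into slots of length $L'=h+L+1$.

A \emph{trial} starts from $0$ at the beginning of a slot and uses a fresh independent copy of $Y$, with its filtration. It moves to $Y_0$ in $h$ equal steps and then follows $Y$ for $L$ steps. If $Y_L>R$ it begins a run, and otherwise it resets. All these moves are permitted. Indeed, the first $h$ steps have size at most $m$ and stay in $[0,J]$. Also (C1) and $Y_{L+1}\ge0$ force $Y_L\ge a$ on $\{Y_L>J\}$, so the reset is allowed.

Call a slot \emph{early} if, after its first $h+L$ steps, the number $k$ of steps remaining before time $N$ is at least $t/m$. Our sequence makes a trial in every early slot at whose beginning no run is in progress. When it is in neither a trial nor a run, it waits at $0$.

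Fix a time $n\le N$, and consider the moments up to $n$ at which a run could have begun. The $j$th latest of them is at least $(j-1)L$ steps before $n$. Bound the contribution of $j=1$ by $\P(Y_L>R)$, and sum \eqref{eq:age} over $j\ge2$. The probability that a run is in progress at time $n$ is then at most
$$\delta''_L:=\P(Y_L>R)+C\,\E Y_L/L .$$
This tends to $0$ as $L\to\infty$, since $\P(Y_L>R)\le S(R)$ and, by H\"older's inequality,
$$\E Y_L\le\sqrt L+(J+mL)\,S(\sqrt L)^{1-1/p}=o(L).$$

For $k\ge t/m$ we have $U_t(y,k)=\min\{1,w(y/T_k)\}$. Moreover, $T^{1+\gamma}\min\{1,w(y/T)\}\to((1+\gamma)y)^{1+\gamma}$ as $T\to\infty$. Apply \eqref{eq:run} and Fatou's lemma. As $t\to\infty$, uniformly over the early slots, the probability that a slot produces a run that never crashes is at least
$$(1-o(1))(1-\delta''_L)\,e^{-C/R}\,(1+\gamma)^{1+\gamma}\,(A_L-1-\sqrt L)\,T_k^{-1-\gamma}.$$
These events are disjoint, and each implies $X_N\ge t$. When $N/t\to\infty$, the sum of $T_k^{-1-\gamma}$ over the early slots is asymptotic to $((1+\gamma)t)^{-\gamma}/(a\gamma L')$. Letting $L\to\infty$ proves \eqref{eq:low} for $\gamma<p-1$.

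If $\gamma=p-1$, we also use the time after the early slots. Suppose that $k+1$ steps remain, where $k\le(1-\ep)t/m$, that no run is in progress, and that no launch has yet succeeded. Launch to $y=t-mk\ge\ep t$ with probability $V/y^p$, and on success make a run. These launch probabilities add up to $O(t^{1-p})$, so each launch is attempted with probability at least $1-\delta''_L-o(1)$. Since $U_t(y,k)=(y/t)^p$ for this $y$, by \eqref{eq:run} the new runs add at least
$$(1-\delta''_L-o(1))\,\frac{(1-\ep)t}{m}\,Vt^{-p}$$
to $\P(X_N\ge t)$. Letting $L\to\infty$ and $\ep\to0$ supplies the term $D$ in \eqref{eq:low}. \qed

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{1pt}}

\item Borodin, A., Kleinberg, J., Raghavan, P., Sudan, M. and Williamson, D.~P. (2001). Adversarial queuing theory. \emph{J. ACM} {\bf48}, 13--38.

\item Foss, S., Konstantopoulos, T. and Zachary, S. (2007). Discrete and continuous time modulated random walks with heavy-tailed increments. \emph{J. Theoret. Probab.} {\bf20}, 581--612. arXiv:math/0509605.

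\item Ganguly, A. and Chatterjee, D. (2022). Moment stability of stochastic processes with applications to control systems. arXiv:2206.00200.

\item Ganguly, A., Chatterjee, D., Lygeros, J. and Koeppl, H. (2011). Uniform moment bounds of multi-dimensional functions of discrete-time stochastic processes. arXiv:1107.4749.

\item Goncalves, B. and Huillet, T. (2021). Scaling features of two special Markov chains involving total disasters. arXiv:2101.03853.

\item Hajek, B. (1982). Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Adv. Appl. Probab.} {\bf14}, 502--525.

\item Kulik, A. and Pavlyukevich, I. (2021). Moment bounds for dissipative semimartingales with heavy jumps. \emph{Stochastic Process. Appl.} {\bf141}, 274--308.

\item Meyn, S.~P. and Tweedie, R.~L. (1993). \emph{Markov Chains and Stochastic Stability}. Springer, London.

\item Pemantle, R. and Rosenthal, J.~S. (1999). Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$. \emph{Stochastic Process. Appl.} {\bf82}, 143--155. arXiv:math/0404093.

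\item Veraverbeke, N. (1977). Asymptotic behaviour of Wiener--Hopf factors of a random walk. \emph{Stochastic Process. Appl.} {\bf5}, 27--37.

\end{list}

\end{document}
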